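\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem~\ref{nonunique}}
\newtheorem*{thmB}{Theorem~\ref{classification}}
\newtheorem*{thmC}{Theorem~\ref{twomoves}}
\newtheorem*{thmD}{Theorem~\ref{relboundary}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{eg}[theorem]{Example}

\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}

\begin{document}
\title{The stable classification of pseudo-trisections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
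We classify the pseudo-trisections of a compact smooth 4-manifold with connected boundary up to internal, boundary and Heegaard stabilisation. Contrary to the uniqueness theorem stated by Fushida-Hardy, there are always infinitely many classes. They correspond bijectively to embedded triples of handlebodies, taken up to elementary moves. We then prove uniqueness in two sharp forms. Any two pseudo-trisections with non-trivial boundary trisections become isotopic under just two moves, boundary stabilisation and boundary stabilisation shift. Any two with the same boundary become isotopic rel boundary under moves supported in the interior. We deduce a corrected correspondence between pseudo-trisection diagrams and 4-manifolds.
\end{abstract}
\maketitle

\section{Introduction}

Gay and Kirby \cite{GK} proved that trisections of a closed 4-manifold are unique up to stabilisation, and that the same is true of relative trisections once the open book on the boundary is fixed. The moves needed to change the open book were found by Castro \cite{Cas} and Castro--Islambouli--Miller--Tomova \cite{CIMT}. Fushida-Hardy \cite{FH} replaced the open book by a 3-manifold trisection in the sense of Koenig \cite{Koe}. The result is a \emph{pseudo-trisection} $X=X_1\cup X_2\cup X_3$, whose boundary pieces $Y_i=X_i\cap\partial X$ trisect $Y=\partial X$. Theorem 1.2 of \cite{FH} states that any two pseudo-trisections of $X$ are equivalent under three moves, called internal, boundary and Heegaard stabilisation. Theorem 1.3 of \cite{FH} deduces a calculus of diagrams.

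In this paper we determine the equivalence classes under these three moves, and we find moves under which all pseudo-trisections are equivalent. Our first result is that the two statements just quoted need correction.

\begin{theorem}\label{nonunique}
Let $X$ be a compact connected smooth 4-manifold with non-empty connected boundary. Up to free product with free groups, the groups $\pi_1(X_i/Y_i)$ are unchanged by internal, boundary and Heegaard stabilisation, and every triple of finitely presented groups arises from a pseudo-trisection of $X$. In particular, $X$ has infinitely many stable classes of pseudo-trisections, even up to diffeomorphism.
\end{theorem}

Call the sector $X_i$ \emph{standard} if it is a collar of $Y_i$ with 1-handles attached. The last step of the uniqueness proof in \cite{FH} invokes the handle argument of Gay and Kirby, which needs standard sectors. The definition of a pseudo-trisection does not require them, and in general the three moves cannot produce them. The pseudo-trisection of $S^2\times D^2$ given in \cite{FH} is already a counterexample (Example \ref{S2D2}).

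We can say exactly what survives stabilisation. A \emph{sector system} is a triple of disjoint 4-dimensional 1-handlebodies in $X$, each meeting $Y$ in a 3-dimensional 1-handlebody. The three are not required to fill $X$. Shrinking the sectors of a pseudo-trisection gives a sector system. We consider systems up to isotopy, attaching 1-handles, and drilling trivial tunnels along $Y$ (Definition \ref{systemdef}).

\begin{theorem}\label{classification}
Shrinking the sectors induces a bijection
$$\frac{\{\text{pseudo-trisections of }X\}}{\text{internal, boundary, Heegaard stabilisation}}\longrightarrow\frac{\{\text{sector systems in }X\}}{\text{1-handles, drilling}}.$$
Two pseudo-trisections with equivalent systems have a common stabilisation. In particular, all pseudo-trisections with standard sectors lie in one class.
\end{theorem}

A further move is therefore needed for uniqueness. One is available in \cite{FH}, where the \emph{boundary stabilisation shift} is used to prove existence. With it, two moves are enough.

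\begin{theorem}\label{twomoves}
Let $\T$ and $\T'$ be pseudo-trisections of $X$, neither restricting to the trivial trisection of $S^3$. They become isotopic after boundary stabilisations and shifts are applied to each. Neither move can be omitted.
\end{theorem}

A single Heegaard stabilisation removes the excluded case. We also prove an analogue of the Gay--Kirby theorem for a fixed open book. It uses \emph{disk stabilisation} (Definition \ref{diskdef}), a variant of internal stabilisation which is again supported away from $Y$.

\begin{theorem}\label{relboundary}
Let $\T$ and $\T'$ restrict to the same trisection of $Y$, with pieces of genera $y_1,y_2,y_3$. They become isotopic rel $Y$ after internal stabilisations and at most $y_1+y_2+y_3$ disk stabilisations of each. This bound is attained.
\end{theorem}

\begin{cor}\label{diagrams}
The realisation map induces a bijection
$$\frac{\{\text{pseudo-trisection diagrams}\}}{\begin{matrix}\text{band and torus stabilisation, shift,}\\ \text{handleslide, isotopy}\end{matrix}}\longrightarrow\frac{\Big\{\begin{matrix}\text{compact connected oriented 4-manifolds}\\ \text{with one boundary component}\end{matrix}\Big\}}{\text{diffeomorphism}}.$$
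If the shift is omitted, every fibre of the map is infinite.
\end{cor}

The main tool is Theorem \ref{master}, an existence and uniqueness theorem for trisections relative to a decomposition of the boundary into three pieces that need not be handlebodies. Its proof follows the Cerf-theoretic strategy of \cite{GK}, where the pieces come from an open book. Our way of giving a 2-handle to a sector is essentially a case of the modification with which Courte--Moussard--Ren--Zhou \cite{CMRZ} prove that multisections exist. We show that its outcome is stably independent of all choices. The 3-dimensional step adapts Koenig's proof in \cite{Koe}. Fundamental groups of sectors were used earlier by Islambouli \cite{Isl} to distinguish closed trisections.

\subsection*{Conventions}
Everything is smooth, with corners rounded as needed. The manifold $X$ is as in Theorem \ref{nonunique}, and $Y=\partial X$. Indices of sectors lie in $\Z/3\Z$, and isotopies respect them. We write $N(\cdot)$ for a closed regular neighbourhood and suppress closures in set differences. The side $\partial V\times[0,1]$ of a collar $V\times[0,1]$ is pinched to a corner whenever convenient. A \emph{1-handlebody} is a ball with 1-handles attached. Orientability is used only in Corollary \ref{diagrams}; when $X$ is non-orientable, handlebodies and surfaces may be so too.

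All statements and numbers quoted from \cite{FH} refer to the arXiv text of January 2024. We have not compared it with the journal version.

\subsection*{Organisation of the paper}
Section \ref{sec3d} proves a relative form of Koenig's theorem. Section \ref{secsys} introduces sector systems and their invariants, and Section \ref{secmaster} proves Theorem \ref{master}. Theorems \ref{nonunique} and \ref{classification} are proved in Section \ref{secclass}, and the remaining results in Section \ref{secunique}.

\section{Trisections of 3-manifolds}\label{sec3d}
In this section we collect the handle theory used throughout, and then apply it to trisections of $Y$ containing three prescribed handlebodies.

\subsection{Handle decompositions}
\begin{defn}
Let $A$ be a compact connected manifold and $V\subset\partial A$ a non-empty compact submanifold of codimension zero. We say $A$ is \emph{built on} $V$ if it is a collar $V\times[0,1]$ of $V=V\times\{0\}$ with 1-handles attached to $V\times\{1\}$.
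\end{defn}

\begin{lem}\label{built}
The following hold.
\begin{enumerate}
\item A 1-handlebody is built on any ball in its boundary. If $A$ is built on $V$ and $D\subset\partial A-V$ is a ball, then $A$ is built on $V\sqcup D$.
\item If $A$ is built on $V$, and $V$ is obtained from $V'\neq\varnothing$ by adding 0- and 1-handles, then $A$ is built on $V'$.
\item If $A$ is built on $V$ and $k$ is a 1-handle attached to $V$, then $A\cup(k\times[0,1])$ is built on $V\cup k$.
\item Let $A$ and $V\subset\partial A$ be 1-handlebodies, and let $V\times[0,3]$ be a collar in $A$ with its side in $\partial A$. If the disjoint cocores $D_r$ cut $V$ into a ball, then $A-\bigcup_r N(D_r)\times[1,2]$ is built on $V$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), use a collar of the ball as a 0-handle or as a boundary summand. In (2), the handles of $V$ thicken to 0- and 1-handles of $A$, and the 0-handles cancel because $A$ is connected. Item (3) is immediate. The manifold in (4) is a boundary connected sum of $V\times[0,1]$ and a copy of $A$.
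\end{proof}

We use the following standard consequence of Cerf theory \cite{Cerf}; see also \cite[\S4]{GK2} and \cite{Lau}. Handles are embedded in the manifold and attached one at a time, with a collar inserted after each, so that a handle slide is an isotopy.

\begin{theorem}[Cerf]\label{cerf}
Let $M$ be a compact connected manifold of dimension $n=3$ or $4$. Suppose $\partial M=R_-\cup R_+$, where $R_\pm$ are non-empty and meet exactly along their common boundary. Then $M$ is obtained from a collar of $R_-$ by attaching handles of indices $1,\dots,n-1$, in order of index. Any two such handle decompositions are related, through decompositions of the same kind, by isotopy rel boundary, reordering of disjointly attached handles of equal index, and births and deaths of cancelling pairs.
\end{theorem}

For $n=3$, a \emph{Heegaard splitting} of $(M;R_-,R_+)$ is a splitting along a surface into two pieces, built on $R_-$ and $R_+$ respectively. Theorem \ref{cerf} gives the Reidemeister--Singer theorem in this setting: Heegaard splittings exist, and any two have a common stabilisation up to isotopy rel $\partial M$.

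\subsection{A relative form of Koenig's theorem}
A \emph{trisection} of $Y$ is a decomposition into 1-handlebodies $Y_1,Y_2,Y_3$ such that the surfaces $\Sigma_i=Y_{i-1}\cap Y_i$ are connected and have a common non-empty boundary $B$. It is \emph{trivial} if every $\Sigma_i$ is a disk. A \emph{stabilisation} gives to $Y_{i+1}$ a neighbourhood of a non-separating arc in $\Sigma_i$. This cuts $\Sigma_i$ along the arc and adds a band to each of the other two surfaces. Any one surface can thus be made a disk by stabilising along its arcs.

The next move is Koenig's fake Heegaard stabilisation.

\begin{lem}\label{fake}
Let $\{j,k,l\}=\{1,2,3\}$ and let $\alpha$ be a non-separating arc in $Y_k\cap Y_l$. Push it into $Y_k$, obtaining an arc $\alpha^*$ with endpoints on $Y_k\cap Y_j$. Moving $N(\alpha^*)$ from $Y_k$ to $Y_j$ is, up to isotopy, a composite of two stabilisations.
\end{lem}
\begin{proof}
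Stabilise along $\alpha$, and then along the cocore of the new band in $Y_l\cap Y_j$. The second move inserts a strip of $Y_k$ between the tube $N(\alpha)$ and $Y_l$. Widening this strip along the whole tube gives the stated result.
\end{proof}

Let $Z=(Z_1,Z_2,Z_3)$ be disjoint 1-handlebodies in $Y$, with boundaries $F_i$. A trisection \emph{grows from} $Z$ if $Z_i\subset\operatorname{int}Y_i$ and $Y_i^0=Y_i-Z_i$ is built on $F_i$, for each $i$. Stabilisation preserves this property.

\begin{prop}\label{relkoenig}
There is a non-trivial trisection growing from $Z$. Any two such have a common stabilisation, up to isotopy fixing $Z$.
\end{prop}
\begin{proof}
Put $Y^0=Y-\bigcup Z_i$. Choose a Heegaard splitting $Y_1^0\cup Q$ of $(Y^0;F_1,F_2\sqcup F_3)$ whose surface is not a sphere. Divide that surface into a disk $\Sigma_1$ and its complement $\Sigma_2$. Then choose a Heegaard splitting $Y_2^0\cup Y_3^0$ of
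\begin{equation}\label{Qsplit}
(Q;\ F_2\sqcup\Sigma_2,\ F_3\sqcup\Sigma_1).
\end{equation}
By Lemma \ref{built}(2), this defines a non-trivial trisection growing from $Z$.

Now take two such trisections. We apply the following steps to both.

\emph{Step 1.} Stabilise until $\Sigma_3$ is a disk. Then $Y_1^0$ and $Q=Y_2^0\cup Y_3^0$ form a Heegaard splitting of $(Y^0;F_1,F_2\sqcup F_3)$. By non-triviality, $\Sigma_1$ or $\Sigma_2$ is not a disk. Apply Lemma \ref{fake} to an arc in that surface, with $k=1$. This drills a boundary-parallel arc out of $Y_1^0$ and leaves $\Sigma_3$ alone, so it stabilises the Heegaard splitting. It can be repeated. By Reidemeister--Singer we may assume the two trisections have the same $Y_1$, and $\partial Y_1$ is not a sphere.

\emph{Step 2.} Stabilisation along an arc in $\Sigma_1$ or $\Sigma_2$ can be performed without moving $Y_1$. Make $\Sigma_2$ a disk, so that $Y_2^0$ is built on $F_2\sqcup\Sigma_2$ by Lemma \ref{built}(1). Then make $\Sigma_1$ a disk. The property of $Y_2^0$ persists by Lemma \ref{built}(3), and now $Y_3^0$ is built on $F_3\sqcup\Sigma_1$. After an isotopy preserving $Y_1$, the two disks $\Sigma_1$ agree. Both trisections are then given by Heegaard splittings of \eqref{Qsplit}.

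\emph{Step 3.} The surface $\Sigma_2$ is not a disk. Apply Lemma \ref{fake} to an arc in it, with $k=2$. Since $Y_2^0$ is built on $F_2\sqcup\Sigma_2$, the arc $\alpha^*$ is parallel into $\Sigma_3$. The move therefore stabilises the splitting of \eqref{Qsplit}, and Reidemeister--Singer finishes the proof.
\end{proof}

Taking the $Z_i$ to be balls recovers Koenig's theorem that any two non-trivial trisections of $Y$ have a common stabilisation.

\section{Pseudo-trisections and sector systems}\label{secsys}
In this section we recall the definitions of \cite{FH} and follow the effect of each move on the sectors.

\subsection{Pseudo-trisections and stabilisation}
\begin{defn}[\cite{FH}]
A \emph{pseudo-trisection} $\T$ of $X$ is a decomposition into three 4-dimensional 1-handlebodies $X_i$ such that
\begin{enumerate}
\item the $Y_i=X_i\cap Y$ form a trisection $\partial\T$ of $Y$,
\item each $H_i=X_{i-1}\cap X_i$ is a 3-dimensional 1-handlebody, and
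\item $\Sigma_C=X_1\cap X_2\cap X_3$ is a connected surface with boundary $B$.
\end{enumerate}
\end{defn}
Thus $\partial H_i=\Sigma_i\cup\Sigma_C$ and $\partial X_i=Y_i\cup H_i\cup H_{i+1}$. Each of the three moves gives a neighbourhood in $X$ of an arc $\alpha$ to one sector.
\begin{itemize}
\item \emph{Internal stabilisation}: $\alpha$ is boundary-parallel in $H_i$ with endpoints on $\Sigma_C$, and $N(\alpha)$ goes to $X_{i+1}$.
\item \emph{Boundary stabilisation}: $\alpha$ is non-separating in $\Sigma_i$, and $N(\alpha)$ goes to $X_{i+1}$.
\item \emph{Heegaard stabilisation}: $\alpha$ is boundary-parallel in $Y_i$ with endpoints on $\Sigma_i$, and $N(\alpha)$ goes to $X_{i-1}$.
\end{itemize}
An internal or Heegaard stabilisation is \emph{local} if $\alpha$ is parallel into the surface containing its endpoints. \emph{Stable equivalence} is the equivalence relation generated by the three moves and isotopy. Our proofs show that allowing only local moves gives the same relation.

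\subsection{Sector systems}
\begin{defn}\label{systemdef}
A \emph{sector system} $\C=(C_1,C_2,C_3)$ consists of disjoint 4-dimensional 1-handlebodies $C_i\subset X$, with corners along $Y$, such that each $Z_i=C_i\cap Y$ is a 3-dimensional 1-handlebody. \emph{Equivalence} of systems is generated by isotopy and the following moves.
\begin{enumerate}
\item An \emph{interior handle}: add to $C_i$ a neighbourhood of an arc in $\operatorname{int}X$ which has its endpoints on $C_i$ and otherwise misses the system.
\item A \emph{boundary handle}: do the same with an arc in $Y$.
\item \emph{Drilling}: remove from $C_i$ a neighbourhood in $X$ of a boundary-parallel arc of $Z_i$.
\end{enumerate}
\end{defn}
Write $\C\preceq\C'$ if $\C'$ is obtained from $\C$ by handles and isotopy. An arc to be drilled can be shrunk into a small ball at any point of $\partial Z_i$. Drilling $C_i$ therefore gives a system $d_i\C$ which is well defined up to isotopy, and the operations $d_i$ commute and preserve $\preceq$.

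Let $\sh\T$ be the system obtained by removing from each $X_i$ a collar of $H_i\cup H_{i+1}$.

\begin{lem}\label{shlemma}
If $\T'$ is an internal or boundary stabilisation of $\T$, then $\sh\T\preceq\sh\T'$. If $\T'$ is a Heegaard stabilisation along an arc in $Y_i$, then $d_i\sh\T\preceq\sh\T'$.
\end{lem}
\begin{proof}
In the first two moves, the part of $N(\alpha)$ removed from $X_{i-1}$ and $X_i$ lies in the discarded collars, while $X_{i+1}$ gains an interior or a boundary handle. In the third, $X_i$ is drilled along $\alpha$ and $X_{i-1}$ gains a boundary handle running through the tunnel.
\end{proof}

\begin{lem}\label{invariants}
The following are invariants of the equivalence class of a system, and hence of the stable class of a pseudo-trisection:
\begin{enumerate}
\item the group $\pi_1(C_i/Z_i)$, up to free product with finitely generated free groups;
\item the image $A_i$ of $H_2(C_i,Z_i)$ in $H_2(X,Y)$.
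\end{enumerate}
\end{lem}
\begin{proof}
An interior handle wedges $C_i/Z_i$ with a circle, and a boundary handle preserves its homotopy type. In both cases inclusion induces an isomorphism on $H_2(C_i,Z_i)$.

Let $(C_i',Z_i')\subset(C_i,Z_i)$ be the result of drilling. The inclusion $C_i'\subset C_i$ is a homotopy equivalence, and $Z_i$ is $Z_i'$ with a 2-handle attached. So $\pi_1Z_i'$ and $\pi_1Z_i$ have the same image in $\pi_1C_i$, which proves (1). Also $H_1(Z_i,Z_i')=0$, so $H_2(C_i',Z_i')\to H_2(C_i,Z_i)$ is onto, which proves (2).
\end{proof}

\begin{eg}\label{S2D2}
Let $X=D^2\times S^2$ and let $D_+\subset S^2$ be a hemisphere. In the pseudo-trisection of \cite[Example 3.12]{FH}, the first sector is, up to shrinking, the pair $(D^2\times D_+,\,S^1\times D_+)$. The disk $D^2\times\{\mathrm{pt}\}$ generates $H_2(X,Y)\cong\Z$, so $A_1=\Z$. A relative trisection of $X$ with non-empty binding is also a pseudo-trisection \cite[Proposition 3.16]{FH}. Its sectors are standard, so all its groups $A_i$ vanish. The two are not stably equivalent.
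\end{eg}

\section{Trisections relative to a boundary decomposition}\label{secmaster}
In this section we prove the theorem that will be applied to the exterior of a sector system. Let $M$ be a compact connected 4-manifold with $\partial M=V_1\cup V_2\cup V_3$. We assume that the $V_i$ are compact connected 3-manifolds, and that the $\Sigma_i=V_{i-1}\cap V_i$ are connected surfaces with common boundary $B\neq\varnothing$. All isotopies in this section fix $\partial M$, and may be taken to fix a neighbourhood of it.

\subsection{Rough and complete decompositions}
We consider decompositions $M=M_1\cup M_2\cup M_3$ with $M_i\cap\partial M=V_i$, in which the 3-manifolds $H_i=M_{i-1}\cap M_i$ and the surface $\Sigma_C=M_1\cap M_2\cap M_3$ are connected. Such a decomposition is \emph{rough} if each $M_i$ is built on $V_i$. It is \emph{complete} if, in addition, each $H_i$ is built on $\Sigma_i$.

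A \emph{tubing} gives to $M_{i+1}$ a neighbourhood of an arbitrary neatly embedded arc in $H_i$ with endpoints on $\Sigma_C$. It adds a 1-handle to $M_{i+1}$ and changes the other two sectors by isotopy, so it preserves roughness. It drills $H_i$ and adds a 1-handle to each of $H_{i\pm1}$. A tubing is \emph{local} if the arc is parallel into $\Sigma_C$; local tubing preserves completeness.

For each $i$, local tubing in $H_i$ is unique up to isotopy, and local tubings commute. Hence becoming isotopic after local tubings is an equivalence relation, which we denote by $\approx$.

\begin{theorem}\label{master}
Complete decompositions of $M$ exist, and any two satisfy $\D\approx\D'$.
\end{theorem}

We first reduce to a statement about rough decompositions. Call two of these \emph{tube equivalent} if they are connected by isotopies, tubings and inverse tubings, through rough decompositions.

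\begin{lem}\label{completion}
Every rough decomposition can be made complete by tubing. Tube equivalent complete decompositions satisfy $\D\approx\D'$.
\end{lem}
\begin{proof}
A \emph{tunnel system} for $H_i$ is a set $t_i$ of disjoint arcs with endpoints on $\Sigma_C$ such that $H_i-N(t_i)$ is built on $\Sigma_i$. A Heegaard splitting of $(H_i;\Sigma_C,\Sigma_i)$ provides one. Given a rough $\D$, choose tunnel systems $t_1,t_2,t_3$ with distinct endpoints and tube along all of them. Tubing along $t_j$ only adds 1-handles to $H_i$ for $i\ne j$, so the result $c(\D)$ is complete. If $\D$ is complete we may take $c(\D)=\D$.

We claim that $c(\D)$ is independent of the choices up to $\approx$. It suffices to change one system, say $t_1$. Tube along $t_2$ and $t_3$ first; both choices of $t_1$ remain tunnel systems for the enlarged $H_1$. Up to isotopy, tubing along $t_1$ gives to $M_2$ a thickening of the compression body $N(\Sigma_C\cup t_1)\subset H_1$. The result therefore depends only on the isotopy class of the associated Heegaard splitting of $(H_1;\Sigma_C,\Sigma_1)$. Stabilising this splitting is a local tubing, so the claim follows from Reidemeister--Singer.

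Finally let $\D'$ be a tubing of $\D$ along $\alpha$, say in $H_1$. Choose a tunnel system $t_1'$ for $H_1-N(\alpha)$, and slide its endpoints off the new tube. Then $t_1'\cup\alpha$ is a tunnel system for $H_1$. Tunnel systems for $H_2$ and $H_3$ missing $N(\alpha)$ serve for both $\D$ and $\D'$. With these choices $c(\D')=c(\D)$. So the class of $c(\D)$ under $\approx$ depends only on the tube equivalence class of $\D$.
\end{proof}

\subsection{Extending bisections over handles}
Let $U\subset M$ be a collar of $V_2\cup V_3$ with some 1- and 2-handles attached. Its frontier $L$ is a connected 3-manifold. A \emph{bisection} $b$ of $U$ is a splitting $U=U_2\cup U_3$ along a connected hypersurface, such that $U_j$ meets $V_2\cup V_3$ in $V_j$ and is built on $V_j$, and the surface $S=L\cap U_2\cap U_3$ is connected. Put $L_j=L\cap U_j$.

We may tube a bisection along an arc in $L_2$ or $L_3$ with endpoints on $S$, by moving its neighbourhood in $U$ to the other side. Bisections are \emph{equivalent} if they are connected by isotopies of $U$, tubings and inverse tubings. If $M-U$ is built on $V_1$, then $(M-U,U_2,U_3)$ is a rough decomposition, and equivalent bisections give tube equivalent decompositions.

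Let $h\subset M$ be a further handle attached to $L$. We take $h$ as thin as needed, since shrinking it towards its core changes $U\cup h$ by a canonical isotopy. We define when $b$ is \emph{in position} for $h$, and then define a bisection $b^h$ of $U\cup h$.

\begin{itemize}
\item If $h$ is a 1-handle, $b$ is in position when both feet lie in the same $L_j$. We form $b^h$ by adding $h$ to $U_j$.
\item If $h$ is a 2-handle with attaching circle $K$, then $b$ is in position when $S$ meets $K$ transversely and $S\cap K\ne\varnothing$. We form $b^h$ by tubing along all the arcs of $K\cap L_3$ and then adding $h$ to $U_2$.
\end{itemize}
In the second case the sides of $b^h$ are $U_2\cup N(K)\cup h$ and $U_3-N(K)$. The circle $K$ runs once over each of the new 1-handles of $U_2$, so $h$ cancels one of them, and $b^h$ is indeed a bisection.

If $K$ meets $S$ in exactly two points, there is a simpler description. Divide the core of $h$ by an arc into two half-disks, and give the corresponding half of $h$ to each side. We call this \emph{splitting $h$ in half}. The result is isotopic to $b^h$: push the dividing hypersurface across the half belonging to $U_3$.

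Every bisection can be isotoped into position. The key point is that it does not matter how.

\begin{prop}\label{extension}
The equivalence class of $b^h$ depends only on the equivalence class of $b$.
\end{prop}
\begin{proof}
Suppose $b'$ is a tubing of $b$. After an isotopy, $b$ is in position and the arc misses the attaching region of $h$. Then $(b')^h$ is a tubing of $b^h$. It therefore suffices to take an isotopy $\phi_t$ of $U$, with $b$ and $\phi_1(b)$ both in position, and show that $b^h$ and $\phi_1(b)^h$ are equivalent.

\emph{Case 1: $h=D^1\times D^3$ is a 1-handle.} If the feet lie in $L_3$, bring $S$ up to them and push it across both, obtaining $b'$ with the feet in $L_2$. Halfway through, $S$ cuts each foot in half, and we can divide $h$ lengthwise into two pieces $D^1\times D^3_\pm$. The resulting bisection is a tubing of both $b^h$ and $(b')^h$, along arcs of the form $D^1\times\{\mathrm{pt}\}$. We may thus assume the feet lie on side 2 for both $b$ and $\phi_1(b)$.

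Let $p,q$ be the centres of the feet. The paths $\phi_t^{-1}(p)$ and $\phi_t^{-1}(q)$ begin and end in $L_2$. After a perturbation they are disjoint embedded arcs transverse to $S$. Tube $b$ along all their subarcs in $L_3$, obtaining $b''$. Now $p$ and $q$ lie on side 2 of $\phi_t(b'')$ for every $t$, so $(b'')^h$ is isotopic to $\phi_1(b'')^h$. These are obtained by tubing from $b^h$ and $\phi_1(b)^h$ respectively.

\emph{Case 2: $h$ is a 2-handle.} We check that five operations on bisections in position preserve the class of $b^h$.

(a) \emph{Isotopy through bisections in position.} This changes $b^h$ by isotopy.

(b) \emph{Tubing along an arc disjoint from $K$.} This changes $b^h$ by a tubing.

(c) \emph{Pushing a finger of $U_2$ across an arc of $K\cap L_3$.} Let $\gamma\subset L_3$ be the arc from $S$ to $K$ that guides the finger. The new extension has second side $U_2\cup N(\gamma)\cup N(K)\cup h$. It is the tubing of $b^h$ along $\gamma-N(K)$.

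(d) \emph{Tubing along a component $J$ of $K\cap L_2$, when there is another component.} Tubing instead along a parallel copy of $J$ is an operation of type (b). The tube around $J$ is carried to the tube around this copy by sliding it sideways off $K$. During the slide there is one tangency, at which a new arc of $K\cap L_2$ appears. This is an operation of type (c).

(e) \emph{Pushing a finger of $U_3$ across an arc of $K\cap L_2$.} Let $\gamma\subset L_2$ guide the finger from $S$ to $x\in K$. The point $x$ divides its component of $K\cap L_2$ into two arcs; let $J$ be one of them. After the finger move, tube along $J$ by (d). The third side is now $U_3\cup N(\gamma\cup J)$. We reach the same bisection from $b$ by first stretching $U_3$ along $J$ to just beyond $x$, which is of type (a), and then tubing along $\gamma$, which is of type (b).

It remains to join $b$ to $\phi_1(b)$ by these operations. We first arrange that the surface never becomes disjoint from $K$. Choose a ball $\beta\subset L$ near $\partial S$, meeting $S$ in a disk, on which every $\phi_t$ is the identity. Choose an isotopy $\psi_s$ of $U$ that drags a finger of $K$ into $\beta$ and across $S$ there. We may take its support to miss one point of $K\cap S$ and one point of $K\cap\phi_1(S)$. Concatenate the three paths
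$$\psi_s^{-1}(b),\qquad \psi_1^{-1}\phi_t(b),\qquad \psi_{1-s}^{-1}\phi_1(b).$$
This joins $b$ to $\phi_1(b)$, and at every time the surface has a transverse intersection point with $K$. After a small perturbation this still holds, and transversality fails only at finitely many quadratic tangencies. Crossing a tangency is an operation of type (c) or (e), or its inverse. The rest of the path is of type (a).
\end{proof}

\subsection{Independence of the handle decomposition}
Apply Theorem \ref{cerf} to $M$ with $R_-=V_2\cup V_3$ and $R_+=V_1$, and let $\HH$ be a handle decomposition as described there. The initial collar has a product bisection. Extend it successively over the 1- and 2-handles, and let $U$ be the final stage. Its complement is built on $V_1$, by turning the 3-handles upside down. We obtain a rough decomposition $\D(\HH)$, which by Proposition \ref{extension} is well defined up to tube equivalence.

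\begin{lem}\label{independence}
The tube equivalence class of $\D(\HH)$ does not depend on $\HH$.
\end{lem}
\begin{proof}
We check the moves of Theorem \ref{cerf}. An isotopy of $\HH$ carries the whole construction with it. If two 1-handles or two 2-handles are attached disjointly, put the bisection in position for both. The two extensions then take place in disjoint sets, so they commute. Reordering 3-handles has no effect.

Consider the birth of a cancelling pair $h^1,h^2$. The attaching circle of $h^2$ consists of an arc over $h^1$ and an arc $a\subset L$. Position $b$ so that the feet of $h^1$ lie in $L_2$ and $a$ crosses $S$ exactly twice. Extending over both handles amounts to tubing $b$ along $a\cap L_3$, obtaining $b'$, and then adding $h^1\cup h^2$ to side 2. Now $h^1\cup h^2$ is a 4-ball attached along a 3-ball contained in side 2 of $b'$. The isotopy that absorbs this 4-ball carries the extension to $b'$, which is equivalent to $b$.

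Consider the birth of a cancelling pair $h^2,h^3$, which occurs after all the other 2-handles. The core of $h^2$ is parallel to a disk $\Delta_0\subset L$ across a 3-ball $P$, and $h^2\cup h^3$ is a thickening of $P$. Position $b$ so that $S$ meets $\Delta_0$ in a single arc. Divide $P$ into halves by a half-disk standing on that arc, and give the thickened halves to $U_2$ and $U_3$. This changes the old rough decomposition by an isotopy. Now give $h^3$ back to $M_1$, which is a tubing along the cocore of $h^3$, an arc in $H_3$. The result is the extension in which $h^2$ is split in half, so it represents the new decomposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{master}]
Existence follows by applying Lemma \ref{completion} to $\D(\HH)$. For uniqueness, by Lemmas \ref{completion} and \ref{independence} it suffices to show that every complete $\D$ represents $\D(\HH)$ for some $\HH$.

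Write $H_3=M_2\cap M_3$ as a collar of $\Sigma_3$ with 1-handles $k_r$ attached. Thicken them across $H_3$ to $h_r=k_r\times[-1,1]$. Each $h_r$ is a 2-handle of $M_2\cup M_3$, split in half by $H_3$. Removing the $h_r$ leaves copies of $M_2$ and $M_3$ glued along a collar of $\Sigma_3$. This is a collar of $V_2\cup V_3$ with its product bisection, together with 1-handles each lying entirely on one side. The 1-handles of $M_1$, turned upside down, are 3-handles. For this handle decomposition $\HH$, the construction of $\D(\HH)$ returns $\D$.
\end{proof}

\section{The stable classification}\label{secclass}
In this section we show that a sector system extends to a pseudo-trisection in an essentially unique way, and deduce Theorems \ref{classification} and \ref{nonunique}.

\subsection{Growing a sector system}
Let $\C$ be a system and let $W_i=\partial C_i-Z_i$ be the frontier of $C_i$. It is connected, being the complement of a handlebody in a connected 3-manifold. Given a trisection of $Y$ growing from $Z=(Z_1,Z_2,Z_3)$, put
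\begin{equation}\label{exterior}
M=X-\bigcup_iC_i,\qquad V_i=(Y_i-Z_i)\cup W_i.
\end{equation}
These satisfy the hypotheses of Section \ref{secmaster}. We say that $\T$ \emph{grows from} $\C$ if $\partial\T$ grows from $Z$, each $C_i$ lies in $X_i$ away from the other sectors, and each $M_i=X_i-C_i$ is built on $V_i$.

\begin{lem}\label{grows}
We have $\C\preceq\sh\T$ if and only if $\T$ is isotopic to a pseudo-trisection growing from $\C$.
\end{lem}
\begin{proof}
Suppose $\T$ grows from $\C$. The union of $C_i$ with a collar of $V_i$ is a regular neighbourhood of $C_i\cup Y_i$. Up to isotopy it is $C_i$ with one boundary handle for each 1-handle of $Y_i-Z_i$. The 1-handles of $M_i$ are interior handles. So $\C\preceq\sh\T$.

Conversely, $\T$ grows from $\sh\T$, and the property survives when a handle is removed from the system. Indeed, removing an interior handle adds a 1-handle to $M_i$. Removing a boundary handle adds a 1-handle to $Y_i-Z_i$, and changes $(M_i,V_i)$ only by attaching a 4-ball along a 3-ball in $V_i$.
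\end{proof}

\begin{prop}\label{growth}
Let $\C$ be a sector system.
\begin{enumerate}
\item Every trisection of $Y$ growing from $Z$ extends to a pseudo-trisection growing from $\C$. In particular, $\C\preceq\sh\T$ for some $\T$ with $\partial\T$ non-trivial.
\item Suppose $\C\preceq\sh\T$ and $\C\preceq\sh\T'$, with $\partial\T$ and $\partial\T'$ non-trivial. Then $\T$ and $\T'$ become isotopic after boundary stabilisations followed by local internal stabilisations. We may arrange that, once the boundary stabilisations are done, each $H_j$ is built on $\Sigma_j$ and no $\Sigma_j$ is a disk.
\end{enumerate}
\end{prop}
\begin{proof}
(1) By Theorem \ref{master}, the manifold \eqref{exterior} has a complete decomposition. Put $X_i=C_i\cup M_i$. As in Lemma \ref{grows}, this is $C_i$ with 1-handles attached, so it is a 1-handlebody. Each $H_i$ is built on a connected surface with boundary, so it is a 1-handlebody too. Proposition \ref{relkoenig} supplies a non-trivial trisection to start from.

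(2) We may assume that both grow from $\C$. Boundary stabilisation away from $\C$ preserves this, and it realises any stabilisation of the boundary. By Proposition \ref{relkoenig} we may therefore assume $\partial\T=\partial\T'$. From now on we apply the same boundary stabilisations to both.

If $H_j$ is built on $\Sigma_j$, it remains so after a boundary stabilisation. This follows from Lemma \ref{built}(2) when the arc lies in $\Sigma_j$, and from Lemma \ref{built}(3) otherwise. Make $\Sigma_1$, $\Sigma_2$ and $\Sigma_3$ into disks in turn. By Lemma \ref{built}(1), every $H_j$ is then built on $\Sigma_j$. Next choose $i$ with $\Sigma_i$ not a disk, and stabilise along an arc in each of $\Sigma_i,\Sigma_{i+1},\Sigma_{i+2}$ in turn. Each $\chi(\Sigma_j)$ drops by one, so no $\Sigma_j$ is a disk.

Both pseudo-trisections now restrict to complete decompositions of \eqref{exterior}. A local tubing of such a decomposition is a local internal stabilisation, so Theorem \ref{master} finishes the proof.
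\end{proof}

\subsection{Classification and non-uniqueness}
\begin{thmB}
The map $\sh$ induces a bijection from stable classes of pseudo-trisections to equivalence classes of sector systems. Pseudo-trisections with equivalent systems have a common stabilisation, and those with standard sectors lie in one class.
\end{thmB}
\begin{proof}
The map is well defined by Lemma \ref{shlemma} and onto by Proposition \ref{growth}(1).

For systems, let $\asymp$ be the equivalence relation generated by $\preceq$. For pseudo-trisections with non-trivial boundary, write $\T\asymp\T'$ if they have a common stabilisation using boundary and local internal moves. The latter relation is transitive: two such stabilisations of $\T$ both lie above $\sh\T$, so Proposition \ref{growth}(2) applies to them.

We claim that $\sh\T\asymp\sh\T'$ implies $\T\asymp\T'$. Take a chain of systems from $\sh\T$ to $\sh\T'$ in which consecutive terms are comparable under $\preceq$. Above each term choose a pseudo-trisection with non-trivial boundary, using $\T$ and $\T'$ at the ends. Two consecutive choices both lie above the smaller of their two systems. The claim follows from Proposition \ref{growth}(2) and transitivity.

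Now let $\T,\T'$ be any pseudo-trisections with equivalent systems. The $d_i$ commute and preserve $\preceq$, so there are composites $d,d'$ of drillings with $d\sh\T\asymp d'\sh\T'$. We may take both composites non-empty. Perform the corresponding local Heegaard stabilisations on $\T$ and $\T'$. The results have non-trivial boundary, and by Lemma \ref{shlemma} their systems are related by $\asymp$. By the claim they have a common stabilisation.

Finally, let $\C_0$ consist of three small half-balls centred on $Y$. It is unique up to isotopy, and $\C_0\preceq\sh\T$ whenever the sectors of $\T$ are standard.
\end{proof}

\begin{thmA}
The groups $\pi_1(X_i/Y_i)$, up to free product with free groups, are stable invariants, and every triple of finitely presented groups occurs on $X$. There are infinitely many stable classes, even up to diffeomorphism.
\end{thmA}
\begin{proof}
Invariance is Lemma \ref{invariants}. Let $G$ have a presentation with $k$ generators. The exterior of $k$ standard disks in $B^4$ is a copy of $\natural^k(S^1\times B^3)$. It meets $S^3$ in the exterior $E$ of an unlink, and the inclusion of $E$ is an isomorphism on fundamental groups. Embed in $E$ a wedge of circles representing the relators, and let $Z_G$ be its neighbourhood. Push the boundary of the disk exterior into $\operatorname{int}B^4$, except along $Z_G$. This gives a 1-handlebody $C_G\subset B^4$ with $C_G\cap S^3=Z_G$ and $\pi_1(C_G/Z_G)\cong G$.

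Write $X$ as $X\natural B^4\natural B^4\natural B^4$, and place $C_{G_1},C_{G_2},C_{G_3}$ in the three balls. Proposition \ref{growth}(1) grows this system into a pseudo-trisection with non-trivial boundary, for which $\pi_1(X_i/Y_i)$ is the free product of $G_i$ and a free group. If $G_1=\Z/n\Z$ and $G_2=G_3=1$, the torsion subgroup of $\bigoplus_iH_1(X_i,Y_i)$ has order $n$. This number is unchanged by stabilisation, diffeomorphism and relabelling.
\end{proof}

\section{Uniqueness of pseudo-trisections}\label{secunique}
In this section we give two ways of making the sectors standard. Each leads to a uniqueness theorem, and the first also applies to diagrams.

\subsection{Boundary stabilisation shift}
The following is a geometric description of the move defined by diagrams in \cite[Definition 4.11]{FH}.

\begin{defn}
Let $D\subset Y_i$ be a disk whose boundary is the union of non-separating arcs $a\subset\Sigma_i$ and $a'\subset\Sigma_{i+1}$. Divide $D$ into half-disks containing $a$ and $a'$, by an arc joining the two points of $\partial D\cap B$. Thicken $D$ to $D\times[-1,1]\times[0,1]\subset X_i$, where the last factor is normal to $Y$. The \emph{shift} along $D$ gives the two thickened half-disks to $X_{i-1}$ and $X_{i+1}$ respectively.
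\end{defn}

The shift cuts $Y_i$ along $D$, cuts $\Sigma_i$ and $\Sigma_{i+1}$ along $a$ and $a'$, adds a band to each of $\Sigma_{i+2}$ and $\Sigma_C$, and adds a 1-handle to $H_{i+2}$. All other handlebodies keep their diffeomorphism types. The result is thus a pseudo-trisection, with non-trivial boundary. Part (3) below is a form of \cite[Proposition 4.13(3)]{FH}.

\begin{lem}\label{shiftlemma}
The following hold.
\begin{enumerate}
\item If $\partial\T$ is a stabilisation of $\tau$, then some shift of $\T$ has boundary isotopic to $\tau$.
\item A standard sector remains standard under boundary stabilisations and shifts.
\item If $H_i$ is built on $\Sigma_i$ and $\Sigma_i$ is not a disk, then local internal stabilisation in $H_i$ is a boundary stabilisation followed by a shift.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Shift along the cocore of the new 1-handle. Its two boundary arcs are cocores of bands attached to connected surfaces, so they are non-separating. The shift cuts the handle, and the two stubs retract.

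(2) Each move changes only one pair $(X_j,Y_j)$ up to diffeomorphism. For a boundary stabilisation apply Lemma \ref{built}(3). A shift replaces $(X_i,Y_i)$ by a copy of $(X_i,Y_i-N(D))$, and Lemma \ref{built}(2) applies.

(3) Boundary stabilise along a non-separating arc $\alpha\subset\Sigma_i$, and shift along the cocore of the new handle of $Y_{i+1}$. The shift lifts the middle of $N(\alpha)$ off $Y$. Spreading the lifted part along $\alpha$ shows that the result is the internal stabilisation along a push-off of $\alpha$ into $H_i$. Since $H_i$ is built on $\Sigma_i$, the push-off is parallel into $\Sigma_C$.
\end{proof}

\begin{thmC}
Any two pseudo-trisections of $X$ with non-trivial boundary become isotopic after boundary stabilisations and shifts. Neither move can be omitted.
\end{thmC}
\begin{proof}
For each $i$ there is a non-trivial trisection $\tau_i$ of $Y$ whose $i$th piece is a ball. To get one, take a Heegaard splitting of positive genus and let that piece be a neighbourhood of a disk in its surface.

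By Proposition \ref{relkoenig}, $\partial\T$ and $\tau_1$ have a common stabilisation. We reach it by boundary stabilisations of $\T$, and then descend to $\tau_1$ by shifts, using Lemma \ref{shiftlemma}(1). Now $Y_1$ is a ball, so $X_1$ is standard by Lemma \ref{built}(1). Pass in the same way to $\tau_2$ and then to $\tau_3$. By Lemma \ref{shiftlemma}(2), all three sectors are then standard. Do the same to $\T'$.

Both now lie above the system $\C_0$ of three half-balls, so Proposition \ref{growth}(2) applies. At the stage where it uses local internal stabilisations, the hypotheses of Lemma \ref{shiftlemma}(3) hold, and these moves preserve them. Each such move is therefore a boundary stabilisation followed by a shift.

Shifts cannot be omitted, by Theorem \ref{nonunique}. Boundary stabilisations cannot be omitted, because shifts preserve the genera of the sectors and these genera are unbounded.
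\end{proof}

Neither move applies to, or produces, a pseudo-trisection with trivial boundary. In that case one Heegaard stabilisation is therefore needed, and it suffices.

\subsection{Uniqueness relative to the boundary}
\begin{defn}\label{diskdef}
Let $\Delta\subset X_i$ be a neatly embedded disk, parallel into $\partial X_i$. Suppose $\partial\Delta$ is the union of a boundary-parallel arc in $H_i$ and a boundary-parallel arc in $H_{i+1}$, with common endpoints on $\Sigma_C$. The \emph{disk stabilisation} along $\Delta$ removes the 2-handle $N(\Delta)$ from $X_i$ and splits it in half between $X_{i-1}$ and $X_{i+1}$.
\end{defn}

This replaces $X_i$ by $X_i\natural(S^1\times B^3)$ and changes the other sectors by isotopy. It drills a boundary-parallel arc out of each of $H_i$ and $H_{i+1}$, and adds a 1-handle to $H_{i+2}$. So the result is a pseudo-trisection with the same boundary. Local internal stabilisation is the special case where $\Delta$ is parallel to a disk in $H_i\cup H_{i+1}$ meeting $\Sigma_C$ in one arc. The new freedom is that the parallel disk may run through $Y_i$.

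\begin{thmD}
Two pseudo-trisections with the same boundary become isotopic rel $Y$ after internal stabilisations and at most $y_1+y_2+y_3$ disk stabilisations of each. This bound is attained.
\end{thmD}
\begin{proof}
Fix $i$. Choose disks $D_1,\dots,D_{y_i}$ cutting $Y_i$ into a ball, with each $\partial D_r$ meeting $B$ transversely and at least twice. Take a collar $Y\times[0,3]$ in which $\T$ is a product, and put $\Delta_r=D_r\times\{3/2\}$. This disk is parallel into $\partial X_i$. Each arc of $\partial\Delta_r$ in $H_i$ or $H_{i+1}$ has the form $a\times\{3/2\}$, and is boundary-parallel across the disk $a\times[0,3/2]$.

Internally stabilise along all but one of the arcs of $\partial\Delta_r\cap H_i$, and trim $\Delta_r$ to the new $X_i$. Its boundary now consists of one arc in $H_i$ and one arc in $H_{i+1}$, which runs along the cores of the new 1-handles. The latter arc is boundary-parallel: join the disks $a\times[0,3/2]$ in $H_{i+1}$ by strips along those handles. So we can disk stabilise along $\Delta_r$. Different values of $r$ do not interfere, as the $D_r$ are disjoint.

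By Lemma \ref{built}(4), the new $X_i$ is standard. The other sectors have only gained interior 1-handles. Repeating for each $i$, in successively thinner collars, makes all three sectors standard with $y_1+y_2+y_3$ disk stabilisations.

Next, for each $j$, choose arcs cutting $\Sigma_j$ into a disk, push them into $H_j$, and internally stabilise along them. By Lemma \ref{built}(4), $H_j$ is then built on $\Sigma_j$, and the moves for the other indices only add 1-handles to it. We now have a complete decomposition of $M=X$ with $V_i=Y_i$. Treat $\T'$ in the same way and apply Theorem \ref{master}.

For sharpness, put $\rho(\T)=\sum_i\rank H_2(X_i,Y_i)$. Internal stabilisation preserves $\rho$. If a disk stabilisation replaces $X_i$ by $X_i'$, then $X_i$ is $X_i'$ with a 2-handle attached, so there is an exact sequence
$$0\to H_2(X_i',Y_i)\to H_2(X_i,Y_i)\to\Z.$$
Hence $\rho$ drops by zero or one. Suppose all sectors of $\T$ are balls, as in Example \ref{S2D2} and its boundary connected sums. Then $\rho(\T)=y_1+y_2+y_3$. Theorem \ref{master} provides a $\T'$ with the same boundary and standard sectors, and $\rho$ vanishes on $\T'$ and all its internal and disk stabilisations. So $\T$ needs $y_1+y_2+y_3$ disk stabilisations.
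\end{proof}

\subsection{Pseudo-trisection diagrams}
Let $X$ be oriented. A diagram of $\T$ consists of the four surfaces $\Sigma_C,\Sigma_1,\Sigma_2,\Sigma_3$, with cut systems $\boldsymbol\alpha_i$ for $H_i$ and $\boldsymbol\delta_i$ for $Y_i$. Diagrams are taken up to diffeomorphism and oriented as in \cite[\S4.3]{FH}. We use the following facts from \cite[\S4.1]{FH}, none of which depends on stable uniqueness. A diagram determines its pseudo-trisection up to diffeomorphism. Two diagrams of one pseudo-trisection differ by handleslides and isotopies. On suitable diagrams, band stabilisation records boundary stabilisation, and the two torus stabilisations record local Heegaard and local internal stabilisation.

The shift along $D\subset Y_i$ is recorded as follows. Choose $\boldsymbol\delta_i$ to contain $\partial D=a\cup a'$, which is possible because $D$ is non-separating. Delete this curve, together with the bands around $a$ and $a'$. Attach a band to each of $\Sigma_{i+2}$ and $\Sigma_C$ at the two points of $\partial D\cap B$, and let the curves that crossed the old bands cross the new ones. Finally add to $\boldsymbol\alpha_{i+2}$ the union of the cocores of the two new bands.

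\begin{proof}[Proof of Corollary \ref{diagrams}]
None of the moves changes the 4-manifold, and the map is onto by Proposition \ref{growth}(1). Given two diagrams of the same manifold, regard them as diagrams of two pseudo-trisections of $X$. A torus stabilisation makes each boundary non-trivial. By Theorem \ref{twomoves}, the two then become isotopic after boundary stabilisations and shifts. Each such move is recorded on a diagram after handleslides and isotopies, so the map is injective.

Without the shift, the order of the torsion subgroup of $\bigoplus_iH_1(X_i,Y_i)$ is an invariant of the class of a diagram. By the proof of Theorem \ref{nonunique}, it takes every positive integer value on every fibre.
\end{proof}

\end{document}
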